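# Local stochastic processes that generate biased ensembles of trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ensembles of trajectories that are biased by a time-integrated quantity can be generated by an auxiliary Markov process, but its rates are in general non-local. We show that this non-locality can be removed, without approximation, by adding one hidden spatial dimension. For any finite-range spin-flip model with positive rates, and any local bias, the biased ensemble is the motion of one layer of a Markov process whose rates are bounded and exponentially local. These bounds are uniform in system size and hold at dynamical phase transitions. For the Glauber–Ising chain we give an explicit nearest-neighbour rule, valid at every temperature and bias.

## 1. Introduction

The subject of this article is the dynamics of a many-body system during a rare fluctuation, in which a time-integrated quantity stays far from its mean. An example is an Ising chain whose energy is unusually low throughout a long observation. Such fluctuations are described by biased ensembles of trajectories, which have been used to model sheared fluids [1] and glasses [2]. Since these ensembles are defined by reweighting complete histories, it is not obvious that any physical apparatus could produce them.

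Jack and Sollich [3], building on work of Evans [1], showed that the stationary part of a biased ensemble is generated by an auxiliary Markov process. Chetrite and Touchette [4] extended this to general Markov processes. However, the auxiliary rates involve an eigenvector of a many-body operator, and they typically depend on the whole configuration. For the Glauber–Ising chain they cannot be short-ranged in general, since the bias produces ferromagnetic order in one dimension. Ref. [3] left open whether such interactions make the ensembles unphysical. Long-ranged interactions were later found in exclusion processes and in the East model [5,6]. To our knowledge, local dynamics has been available only at special values of the bias [7], as an approximation [6], or in the solvable cases mentioned below.

Here we show that exactness and locality can be had together. We place the system on top of a stack of hidden copies, each of which responds only to the copy beneath it. The stack is a causal Markov process with time-independent rates, and it is defined without solving any eigenvalue problem. An observer of the top layer sees exactly the auxiliary process. The long-ranged interactions arise from averaging over the hidden layers.

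The coupling between layers uses the known method of intertwining [8]. That method underlies the local multilevel processes whose levels are non-colliding walks or related Doob transforms [9], and similar dynamics exist for vertex models [10]. These examples depend on special algebraic structure. Our main contribution is to construct a local coupling for every spin model in a general class, with no assumption of integrability, detailed balance, weak bias or a spectral gap.

We present the results in two parts. In Section 2 we define the stack and prove that it generates the biased ensemble, that it forgets its initial state, and that it can be made local. In Section 3 we obtain a nearest-neighbour rule for the Glauber–Ising chain. There we also deduce exact time correlations for a two-dimensional kinetic Ising model, and show that finitely many hidden spins do not suffice for exactness.

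## 2. Generating biased ensembles with hidden layers

### 2.1 Definitions

We consider $N$ spins $\sigma(x)=\pm1$ on a periodic $d$-dimensional lattice. Spin $x$ flips with rate $W_x(\sigma)>0$, producing the configuration $\sigma^x$. In the biased ensemble, each trajectory receives the additional weight

$$\exp\Big[-g\int dt\sum_x b_x(\sigma(t))-g\sum_{\rm flips}\alpha_x(\sigma)\Big].$$

We assume that $W_x$, $b_x$ and $\alpha_x$ depend only on the cube $B_x$ of radius $R$ around $x$, which contains $z=(2R+1)^d$ sites. Define a matrix $A$ whose only non-zero elements are

$$A(\sigma,\sigma^x)=a_x(\sigma),\qquad A(\sigma,\sigma)=\sum_xV_x(\sigma),\tag{2.1}$$

with $a_x=W_xe^{-g\alpha_x}$ and $V_x=-W_x-gb_x$. It is the transpose of the operator $\mathbb W(g)$ of Ref. [3]. We assume $0<a_-\le a_x\le a_+$ and $|V_x|\le V$, with constants independent of $N$.

Let $-\psi$ be the largest eigenvalue of $A$. Let $u$ and $v$ be the corresponding positive right and left eigenvectors, with $\sum_\sigma u(\sigma)v(\sigma)=1$. Far from its initial and final times, the biased ensemble coincides with the steady state of the *auxiliary process* [3,4], which has rates and escape rate

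$$W^{\rm aux}_x(\sigma)=a_x(\sigma)\frac{u(\sigma^x)}{u(\sigma)},\qquad r^{\rm aux}(\sigma)=-\psi-A(\sigma,\sigma).\tag{2.2}$$

Its stationary distribution is $u(\sigma)v(\sigma)$. This is the process that we will realise locally.

Neighbouring layers will be coupled through a *link*. This consists of a finite set of labels $m$, matrices $T_m(\sigma,\sigma')$ with strictly positive elements, and matrices $J_{m\to m'}$ such that

$$AT_m-T_mA=\sum_{m'}\big(J_{m'\to m}-J_{m\to m'}\big).\tag{2.3}$$

Each $J_{m\to m'}$ must either vanish or have strictly positive elements, and the non-vanishing ones must allow every label to be reached from every other. The simplest link has one label, and is just a positive matrix that commutes with $A$.

In general, (2.3) shows that $T=\sum_mT_m$ commutes with $A$. Uniqueness of positive eigenvectors then gives $Tu=\Lambda u$ and $vT=\Lambda v$ for some $\Lambda>0$.

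### 2.2 A stack whose layers follow the auxiliary process

The stack has layers $\eta_k=(\sigma_k,m_k)$, with $k=0,1,2,\dots$. Its transitions and their rates are

$$\sigma_k\to\sigma_k^x:\ \ a_x(\sigma_k)\frac{T_{m_k}(\sigma_k^x,\sigma_{k+1})}{T_{m_k}(\sigma_k,\sigma_{k+1})},\qquad m_k\to m':\ \ \frac{J_{m_k\to m'}(\sigma_k,\sigma_{k+1})}{T_{m_k}(\sigma_k,\sigma_{k+1})}.\tag{2.4}$$

Let $\Gamma$ bound the total rate in one layer, and drive each layer by a Poisson clock of that rate. Influence moves up by at most one layer per ring, so it crosses $n$ given layers in time $t$ with probability at most

$$(\Gamma t)^n/n!\,.\tag{2.5}$$

In particular, the infinite stack is well defined. Let $\mu$ be the measure whose marginals are

$$\mu(\sigma_0,m_0,\dots,m_{L-1},\sigma_L)=\Lambda^{-L}\,v(\sigma_0)\prod_{k=0}^{L-1}T_{m_k}(\sigma_k,\sigma_{k+1})\;u(\sigma_L).\tag{2.6}$$

**Result 1.** *The measure $\mu$ is stationary for (2.4). In this steady state, the trajectory $\sigma_k(t)$ of each layer has exactly the law of the stationary auxiliary process.*

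To show this, first truncate the stack at $\sigma_L$, and let $\sigma_L$ evolve with the rates (2.2). Under (2.6), the conditional distribution of the hidden variables given $\sigma_0$ is

$$\Pi=\frac{u(\sigma_L)}{\Lambda^Lu(\sigma_0)}\prod_{k<L}T^{(k)},\qquad T^{(k)}=T_{m_k}(\sigma_k,\sigma_{k+1}).$$

We write $(AT)^{(k)}$ and $(TA)^{(k)}$ for the same element of $AT_{m_k}$ and $T_{m_k}A$, and $A_k=A(\sigma_k,\sigma_k)$.

Fix a path of $\sigma_0$. Let $\Phi_t$ be the joint density for this path up to time $t$ and for the hidden state at time $t$. Between jumps of $\sigma_0$, it obeys a linear master equation, with gains from hidden moves and losses from all moves. For $\Phi\propto\Pi$, the contributions to $\dot\Phi/\Phi$ are as follows.

| Origin | Contribution |
|---|---|
| loss by flips in layer $k<L$ | $-(AT)^{(k)}/T^{(k)}+A_k$ |
| loss by flips in layer $L$ | $\psi+A_L$ |
| gain by flips in layer $k\ge1$ | $(TA)^{(k-1)}/T^{(k-1)}-A_k$ |
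| net gain by changes of $m_k$, from (2.3) | $[(AT)^{(k)}-(TA)^{(k)}]/T^{(k)}$ |

They add up to $\psi+A_0=-r^{\rm aux}(\sigma_0)$, which does not depend on the hidden state. When spin $x$ of the top layer flips, $\Phi$ is multiplied by the rate (2.4). This turns $\Pi(\sigma_0,\cdot)$ into $W_x^{\rm aux}(\sigma_0)\,\Pi(\sigma_0^x,\cdot)$. Hence

$$\Phi_t=u(\sigma_0(0))\,v(\sigma_0(0))\Big[\prod_{\rm jumps}W^{\rm aux}\Big]e^{-\int_0^tr^{\rm aux}}\;\Pi(\sigma_0(t),\cdot).\tag{2.7}$$

Summing over the hidden state gives the path density of the stationary auxiliary process. Integrating over paths with a fixed endpoint shows that (2.6) is stationary.

By (2.5), both conclusions pass to the infinite stack as $L\to\infty$. Finally, the layers $k,k+1,\dots$ form a stack with the same law as the whole, so the result holds for every layer.

### 2.3 Arbitrary initial states and finite stacks

One could reproduce any process by writing a sample of its future along a hidden direction, and reading it out by translation. That would not be a protocol, because it must be supplied with the trajectory that it is meant to produce. The stack needs no such preparation.

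**Result 2.** *Suppose that layers $k<L$ obey (2.4), while layer $L$ is frozen or follows any autonomous Markov dynamics. We allow $L=\infty$. For any initial state, the law of $\sigma_0$ on the time interval $[t,t+\tau]$ is within total variation distance $Ce^{-c\min(t,L)}$ of the stationary auxiliary process. The constants $C,c>0$ may depend on $A$, the link and $\tau$, but not on $t$, $L$ or the initial state.*

The proof uses relative entropy. Let $\nu$ be the distribution of $(\eta_0,\dots,\eta_n)$ at time $t$, with $n<L$. Set $f=\nu/\mu$ and $H_n=\sum\nu\log f$.

The distribution $\nu$ evolves with rates $\bar w$, obtained by averaging (2.4) over the current conditional law of $\eta_{n+1}$. Averaging over its conditional law under $\mu$ instead gives rates $w$, for which the marginal of $\mu$ is stationary. The two sets of rates differ only in layer $n$.

For each move, let $y=\sqrt{f'/f}$, where $f'$ is the value of $f$ after the move. Stationarity gives $\sum\nu w(y^2-1)=0$, where the sum runs over states and moves. Since $\log y\le y-1$,

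$$\begin{aligned}\dot H_n=2\sum\nu\bar w\log y&\le\sum\nu\big[2(\bar w-w)(y-1)-w(y-1)^2\big]\\&\le-\tfrac12\sum\mu w\big(\sqrt{f'}-\sqrt f\big)^2+2\sum\nu\,\frac{(\bar w-w)^2}{w}.\end{aligned}\tag{2.8}$$

The rates of allowed moves are bounded above and below. By Pinsker's inequality and the chain rule for relative entropy, the last term is therefore at most $\kappa(H_{n+1}-H_n)$, with $\kappa$ independent of $n$.

Under $\mu$, the sequence $\eta_k$ is a finite-state Markov chain with positive transition probabilities. Such a one-dimensional measure satisfies a logarithmic Sobolev inequality [11]: $H_n\le C\sum_{k\le n}\mu[{\rm Var}_k\sqrt f\,]$ uniformly in $n$, where ${\rm Var}_k$ is the variance over $\eta_k$ with the other layers fixed. The allowed moves connect all states of a layer, so each variance is bounded by a constant times that layer's part of the first sum in the last line of (2.8). Thus, for some $c_0>0$,

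$$\dot H_n\le-c_0H_n+\kappa(H_{n+1}-H_n).\tag{2.9}$$

Also $H_n\le C_0(n+1)$ at all times, because every state of $n+1$ layers has $\mu\ge e^{-C_0(n+1)}$. Downward induction from $n=L$ now gives

$$H_n(t)\le C_0(n+1+\kappa t)e^{-c_0t}+C_0(L+1)\Big(\frac{\kappa}{\kappa+c_0}\Big)^{L-n},\tag{2.10}$$

since the right side satisfies (2.9) with equality and dominates at $t=0$ and at $n=L$. For the infinite stack, (2.10) holds for every $L$, so its last term can be dropped.

By Pinsker's inequality and (2.5), the distance in Result 2 is at most $\sqrt{H_n(t)/2}+(\Gamma\tau)^n/n!$. Taking $n=\lfloor\min(t,L)/2\rfloor$ completes the proof.

### 2.4 A local link for every model

We now come to the main general statement.

**Result 3.** *Every model of Section 2.1 has a link with one label $m_x$ per site, taken from a fixed finite set, such that:*

1. *each move of the stack flips one spin, or changes labels within one cube $B_x$;*
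2. *each rate is at most $C$;*
3. *altering variables further than $r$ from a move changes its rate by at most $Ce^{-r}$.*

*The label set and the constant $C$ depend only on $d$, $R$, $a_\pm$ and $V$.*

The natural candidate for a link is the propagator $e^{\epsilon A}$ with $\epsilon$ small, since evolution for short times is known to preserve locality [12]. There is a difficulty, however, because both ends of the path are fixed here. If $\sigma$ and $\sigma'$ differ on a large region, every spin there must flip, and the weight depends on the order of the flips. This dependence does not weaken as $\epsilon\to0$. We use the labels to decouple it, in the spirit of Edwards and Sokal [13]. The proof has four steps.

*(i) Adding labels to the propagator.* Divide $[0,\epsilon]$ into $M$ equal intervals, and set $G=e^{\epsilon A/M}$. For a sequence of configurations $X=(X_0,\dots,X_M)$, let $\rho(m|X)=\prod_y\rho_y(m_y|X)$. Each $\rho_y$ is a strictly positive probability distribution that depends on $X$ only within $B_y$; it is specified in step (ii). Define

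$$T_m(\sigma,\sigma')=\sum_{X:\,X_0=\sigma,\,X_M=\sigma'}\rho(m|X)\prod_{j=1}^MG(X_{j-1},X_j).\tag{2.11}$$

To construct $J$, insert a factor of $A$ at position $j\in\{0,\dots,M\}$. That is, replace $X_j$ by a pair $(Y,Y')$, and use the weight

$$w_j=\cdots G(X_{j-1},Y)\,A(Y,Y')\,G(Y',X_{j+1})\cdots,$$

with the first and last configurations still equal to $\sigma$ and $\sigma'$. Let $X^-$ and $X^+$ be the sequences with $X_j=Y$ and $X_j=Y'$ respectively. Set $F_j^\pm=\sum w_j\,\rho(m|X^\pm)$, summing over all intermediate configurations.

Then $F_0^+=AT_m$ and $F_M^-=T_mA$, while $AG=GA$ gives $F_j^-=F_{j+1}^+$. Therefore

$$AT_m-T_mA=\sum_{j=0}^M\big(F_j^+-F_j^-\big).$$

Only terms with $Y'=Y^x$ contribute to these differences, and for them $\rho_y(\cdot|X^+)=\rho_y(\cdot|X^-)$ unless $y\in B_x$. So (2.3) holds with

$$J_{m\to m'}=\sum_{j,x}\ \sum_{Y'=Y^x}w_j\,\rho(m|X^-)\prod_{y\in B_x}\rho_y(m'_y|X^+)\prod_{y\notin B_x}\delta_{m_y,m'_y}.\tag{2.12}$$

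This is positive exactly when $m$ and $m'$ differ within a single cube. We thus have a link with property 1.

*(ii) Choosing the labels.* Fix $0<\delta<1$ and an integer $n\ge1$, and put $p=\delta/(4n+\delta)$. For $i,j\in\{1,\dots,2^n\}$ there is a finite expansion

$$\delta+\mathbf 1[i<j]=\sum_\ell\gamma_\ell\,\phi_\ell(i)\,\phi'_\ell(j),\qquad\gamma_\ell>0,\quad p\le\phi_\ell,\phi'_\ell\le2.\tag{2.13}$$

This is a positive version of the familiar dyadic decomposition of a triangular matrix [14].

To derive it, fix one of the $n$ scales $2,4,\dots,2^n$, and partition $\{1,\dots,2^n\}$ into consecutive blocks of that size. For each block, draw independent variables $\xi,\xi',\xi''\in\{0,1\}$ of mean $p$. On the left half of the block set $\phi=p+\xi$ and $\phi'=p+\xi'$. On the right half set $\phi=p+\xi''$ and $\phi'=p+\xi$.

The mean of $\phi(i)\phi'(j)$ is $4p^2$, plus $p(1-p)$ if $i$ and $j$ lie in the left and right halves of the same block. The latter happens at exactly one scale if $i<j$, and at none otherwise. Summing over scales and dividing by $p(1-p)$ gives (2.13), because $4np/(1-p)=\delta$.

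Now take $M=2^n-1$. Let $j_x$ be the first index with $X_j(x)\ne X_0(x)$, or $M$ if there is none. For $S\subset B'_y=B_y\setminus\{y\}$, let $\hat a_y(S)=1$ if $X_M(y)=X_0(y)$. Otherwise, let $\hat a_y(S)$ be $a_y$ evaluated on the configuration equal to $X_M$ on $S$ and to $X_0$ elsewhere. Define

$$\bar h_y=\sum_{S\subset B'_y}\hat a_y(S)\prod_{x\in S}\big(\delta+\mathbf 1[j_x<j_y]\big)\prod_{x\in B'_y\setminus S}\big(\delta+\mathbf 1[j_y<j_x+1]\big).\tag{2.14}$$

Expanding every bracket by (2.13) gives

$$\bar h_y=\sum_{m_y}c_y(m_y)\prod_{x\in B_y}\phi_{yx}(m_y,j_x),\qquad p^z\le\phi_{yx}\le2^z.\tag{2.15}$$

The label $m_y$ records $S$ and the indices $\ell$. The coefficient $c_y$ is positive, and depends on $X$ only through $X_0$ and $X_M$ within $B_y$. We take $\rho_y(m_y|X)$ to be the corresponding term of (2.15), divided by $\bar h_y$.

*(iii) The remaining interaction is weak.* Let $\omega_x$ be the path of spin $x$ on $[0,\epsilon]$, and $|\omega_x|$ its number of flips. Let $\lambda_x$ be Lebesgue measure on its ordered flip times, summed over those $|\omega_x|$ whose parity matches $\sigma(x)\sigma'(x)$. The path representation of (2.11) is

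$$T_m=\int\prod_x\lambda_x(d\omega_x)\prod_yh_y\,\rho_y,\qquad h_y=e^{\int_0^\epsilon V_y\,dt}\prod_{\text{flips of }y}a_y,$$

where each $a_y$ is evaluated just before the flip. By our choice of $\rho_y$,

$$T_m=\mathcal N\,\Big\langle\prod_y(1+f_y)\Big\rangle,\qquad f_y=h_y/\bar h_y-1.\tag{2.16}$$

Here $\mathcal N$ is a normalisation, and the paths $\omega_x$ are *independent* under $\langle\cdot\rangle$, with laws proportional to $\lambda_x\prod_y\phi_{yx}$.

Call $B_y$ *regular* if each of its spins flips at most once, and no two of these flips share one of the $M$ intervals. In that case, if $y$ flips, the spins that flipped before it are $S^*=\{x\in B'_y:j_x<j_y\}$. Whether or not $y$ flips, $h_y=\hat a_y(S^*)+O(\epsilon)$ and $\bar h_y=\hat a_y(S^*)+O(\delta)$. So $|f_y|\le C(\delta+\epsilon)$ on a regular cube. In all cases $\bar h_y\ge\min(1,a_-)$, so $|f_y|\le C^{1+|\omega_y|}$. In this step we take $\epsilon\le1$, and the constants do not depend on $\delta$, $n$ or $\epsilon$.

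Under the normalised measures $\lambda_x$, the number of flips has weights $\epsilon^{|\omega_x|}/|\omega_x|!$, and the flip times are uniform. Irregularity therefore has probability $O(M^{-1}+\epsilon^2)$, and this bound survives weighting by any fixed exponential of $|\omega_y|$. The factors $\phi$ change the joint density of the paths in $B_y$ by a factor of at most $(2/p)^{z^3}$. With $Q=(4R+1)^d$, we obtain

$$\big\langle|f_y|^{2Q}\big\rangle^{1/2Q}\le\zeta\equiv C(\delta+\epsilon)+C\big[(2/p)^{z^3}(M^{-1}+\epsilon^2)\big]^{1/2Q}.\tag{2.17}$$

Now $1/p$ grows only linearly in $n$, while $M$ grows exponentially. We can therefore make $\zeta$ as small as we wish by choosing $\delta$ small, then $n$ large, then $\epsilon$ small. These choices are independent of $N$, $\sigma$, $\sigma'$ and $m$.

Each cube meets at most $Q-1$ others, so the sites can be divided into $Q$ classes within which the cubes are disjoint. Hölder's inequality and independence give, for any set of sites $U$,

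$$\Big\langle\prod_{y\in U}f_y^2\Big\rangle^{1/2}\le\zeta^{|U|}.\tag{2.18}$$

*(iv) Expanding the rates.* Call two sites adjacent if their cubes meet, and let $\Xi(D)=\langle\prod_{y\notin D}(1+f_y)\rangle$. This is the partition function of a gas of connected, mutually non-adjacent sets $U$ (polymers), with weights bounded by $\zeta^{|U|}$.

For $\zeta$ below a threshold that depends only on $d$ and $R$, the theorem of Kotecký and Preiss [15] gives the following. The logarithm of $\Xi(D)$ is an absolutely convergent sum over clusters of polymers that avoid $D$. Each term depends only on the weights of its own polymers. The clusters that contain a given site and have diameter at least $r\geq0$ contribute at most $e^{-2r}$ in absolute value. In particular, $\Xi(D)/\Xi(\emptyset)\le e^{|D|}$.

Consider the numerator of a spin-flip rate in (2.4), or one $(j,x)$ term of (2.12). Its path integral differs from that of $T_m$ only in the measure for $\omega_x$ and in the factors with $y\in B_x$. (The measure has its parity changed in the first case, and has a compulsory flip at time $j\epsilon/M$ in the second.) Integrate these modified factors over $\omega_x$, divide by

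$$\int\lambda_x(d\omega_x)\prod_{y\in B_x}c_y\prod_{x'\in B_y}\phi_{yx'},$$

and call the result $\Psi$. The rate is then $\langle\Psi\prod_{y\notin B_x}(1+f_y)\rangle/\Xi(\emptyset)$.

The function $\Psi$ depends only on paths and variables within distance $2R$ of $x$. Its denominator is bounded below, and its numerator is at most exponential in the number of flips in $B_x$. So $\langle\Psi^2\rangle\le C^2$, where $C$ may now depend on the fixed values of $\delta$, $n$ and $\epsilon$.

Expand the product, and let $U$ collect the connected components that come within $3R$ of $x$. The rate becomes

$$\sum_U\Big\langle\Psi\prod_{y\in U}f_y\Big\rangle\,\frac{\Xi(D_U)}{\Xi(\emptyset)},\tag{2.19}$$

where $D_U$ consists of $U$, the sites adjacent to it, and the sites within $3R$ of $x$. There are at most $C_1^{\,l+1}$ sets $U$ of size $l$. For each, the size and radius of $D_U$ are at most $C_1(l+1)$, with $C_1=C_1(d,R)$. By (2.18) and the Cauchy–Schwarz inequality, each term is at most $C\zeta^le^{C_1(l+1)}$. For small $\zeta$ the sum converges uniformly, which proves property 2.

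Finally, alter variables further than $r$ from $x$; by property 2 we may assume $r>4R$. Terms in which $D_U$ extends beyond $r/2$ add up to $O(e^{-r})$, for small enough $\zeta$. In the other terms the average is unchanged, while $\log[\Xi(D_U)/\Xi(\emptyset)]$ changes only through clusters of diameter at least $r/2-2R$. That change is $O(|D_U|e^{-r})$. Summing over $U$ proves property 3, and completes the proof.

We add two remarks. First, no labels are needed when $a_x=c\,e^{-\beta\Delta E/2}$ for a finite-range energy $E$. A diagonal similarity transformation, which leaves (2.4) unchanged, then makes $a_x$ constant. Steps (iii) and (iv) apply with $\bar h_y=\hat a_y$, and the link is simply $e^{\epsilon A}$.

Second, for a translation-invariant model, (2.19) depends on $N$ only through sets and clusters that wrap around the lattice. The rates therefore converge as $N\to\infty$, and define an infinite-volume Feller process [16]. Along any sequence of sizes for which $\mu$ converges, so do the laws of the trajectories. Each layer of the limiting process thus generates the corresponding thermodynamic limit of the biased ensemble.

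## 3. Glauber–Ising chain, and link with a directed Ising model

We now take the example of Ref. [3]: a ring of spins $s_i=\pm1$ with energy $E=-\frac12\sum_is_is_{i+1}$, biased by $\exp(-g\int E\,dt)$. Writing $\theta=\tanh\beta$,

$$W_i=\tfrac12\Big[1-\tfrac\theta2s_i(s_{i-1}+s_{i+1})\Big],\qquad A(\sigma,\sigma)=-\frac N2+\frac{g+\theta}2\sum_is_is_{i+1}.\tag{3.1}$$

The biased ensemble is ferromagnetic for $g>1-\theta$ and antiferromagnetic for $g<-1-\theta$ [3].

### 3.1 A nearest-neighbour rule

**Result 4.** *Let spin $i$ of layer $k$ flip with rate*

$$W_i(\sigma_k)\,\exp\big[-2Ks_{i,k}\,(s_{i,k+1}\pm s_{i+1,k+1})\big].\tag{3.2}$$

*For every $N\ge3$, Results 1 and 2 hold for this stack, with bias*

$$g=(\theta\pm1)\sinh^22K.\tag{3.3}$$

Since $|\theta|<1$, the two signs cover all real $g$. Each layer keeps its original Glauber dynamics, and feels in addition two spins of the layer below.

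The rates (3.2) are those of (2.4) for the single matrix

$$T(\sigma,\sigma')=\exp\sum_i\Big[K_0s_is'_i+K_1s_is'_{i+1}+\tfrac\beta2s'_is'_{i+1}\Big],\tag{3.4}$$

with $K_0=K$ and $K_1=\pm K$. So we need only show that $AT=TA$. Up to a similarity transformation, this is the known commutation of an XY chain with the transfer matrix of the triangular Ising model [17]. We verify it in the form needed here.

Using detailed balance for $W_i$ in the second line, we have

$$\begin{aligned}(AT)/T&=A(\sigma,\sigma)+\sum_iW_i(\sigma)\,e^{-2s_i(K_0s'_i+K_1s'_{i+1})},\\(TA)/T&=A(\sigma',\sigma')+\sum_iW_i(\sigma')\,e^{-2s'_i(K_0s_i+K_1s_{i-1})}.\end{aligned}$$

Introduce the bond variables $z_{2i}=s'_is_i$ and $z_{2i+1}=s_is'_{i+1}$. Set $K_{j+2}=K_j$, $c_j=\cosh2K_j$, $S_j=\sinh2K_j$, and

$$\chi_j=(c_j-S_jz_j)(c_{j+1}-S_{j+1}z_{j+1}),\qquad\Delta=\sum_j(-1)^jz_jz_{j+1}.$$

Then

$$\frac{2(AT-TA)}{T}=\sum_j(-1)^j\chi_j-\frac\theta2\sum_j(-1)^j\big(z_{j-1}z_j\chi_j-z_jz_{j+1}\chi_{j-1}\big)-(g+\theta)\Delta.$$

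In the first sum the constant and linear terms cancel, leaving $S_0S_1\Delta$. In the second, the bracket equals $c_{j+1}(c_jz_j-S_j)(z_{j-1}-z_{j+1})$. Its linear part telescopes, and its quadratic part sums to $-2c_0c_1\Delta$. Hence

$$2(AT-TA)/T=\big[S_0S_1+\theta(c_0c_1-1)-g\big]\,\Delta,\tag{3.5}$$

which vanishes under (3.3). This proves Result 4.

### 3.2 Physical interpretation, and the directed Ising model

By (2.6) and (3.4), the steady state of the stack is the Ising model on the triangular lattice, with couplings $K$, $\pm K$ and $\beta/2$. For positive couplings this model is critical when $\sinh^22K+2\sinh2K\sinh\beta=1$ [18], that is, when $\sinh2K=e^{-\beta}$. Then (3.3) gives $g=1-\theta$. The dynamical transition of the chain is thus the ordering transition of the system that generates it.

The auxiliary rates are the averages of (3.2) over the hidden layers, at fixed $\sigma_0$. Their long range reflects fluctuations of a two-dimensional medium. The coupling to this medium is one-way, so the stack violates detailed balance when $K\neq0$, although the motion of each layer is time-reversal symmetric.

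The correspondence can also be read in the other direction. Take $\beta=0$ and the upper sign, and let $k$ run over all integers. The map $(i,k)\mapsto(i,k-i)$ turns the stack into a square lattice, on which each spin responds to its north and east neighbours. Doubling the rates gives $\exp[-2Ks(s_{\rm N}+s_{\rm E})]$. This is Künsch's directed Ising model, whose Gibbsian steady state is well known [19] and whose autocorrelation function has been studied by simulation [20].

Result 4 shows that, in the steady state $\mu$ on a cylinder, each diagonal row of this model is itself a Markov process. Its correlations are

$$\langle s_{0,k}(0)\,s_{r,k}(t)\rangle=\langle0|\hat Z_0\,e^{-t(\hat H-E_0)}\hat Z_r|0\rangle,\qquad\hat H=-\sum_i\big(\hat X_i+g\hat Z_i\hat Z_{i+1}\big).\tag{3.6}$$

Here $g=\sinh^22K$, the operators $\hat X_i$ and $\hat Z_i$ are Pauli matrices, and $|0\rangle$ is the ground state, with energy $E_0$. Known results for the infinite quantum chain [21] therefore apply to this two-dimensional kinetic model. Its autocorrelation function has decay rate $2(1-\sinh^22K)$ in the paramagnetic phase, and decays as $t^{-1/4}$ at the critical point.

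As a check, the derivative of (3.6) at $r=t=0$ says that the mean flip rate equals $\langle0|\hat X_0|0\rangle$, which is $2/\pi$ at $g=1$. The mean rate is also

$$\cosh^22K-2\cosh2K\sinh2K\,\langle ss_{\rm E}\rangle+\sinh^22K\,\langle s_{\rm N}s_{\rm E}\rangle.$$

Inserting the classical critical values $\langle ss_{\rm E}\rangle=1/\sqrt2$ and $\langle s_{\rm N}s_{\rm E}\rangle=2/\pi$ indeed gives $2/\pi$.

### 3.3 Finitely many hidden variables do not suffice

Result 2 shows that a finite stack is exponentially accurate in its depth. One might ask whether some other local rule, with finitely many hidden states for each $N$, could be exact.

**Result 5.** *Fix $\beta$, and let $g$ be transcendental over $\mathbb Q(\theta)$, which excludes only countably many values. Consider a family of finite irreducible Markov chains, one for each $N$, whose rates all come from a single finite list. Then it is impossible that, for every $N$, a function of the stationary chain is the auxiliary process of the $N$-spin ring.*

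Suppose otherwise. Let $F$ be the algebraic closure of $\mathbb Q(\theta)$, and let $\mathbb K$ be the field generated over $F(g)$ by the listed rates. Stationary probabilities of a finite irreducible chain are rational functions of its rates. Each auxiliary rate is a stationary flux divided by a stationary probability, so it lies in $\mathbb K$. By (2.2), $\psi\in\mathbb K$ for every $N$.

For even $N$, the free-fermion solution [3,22] gives

$$\psi=\frac N2-\sum_q\Omega_q,\qquad\Omega_q^2=(g+\theta-\cos q)^2+(1-\theta^2)\sin^2q,\tag{3.7}$$

with $q=\pi/N,3\pi/N,\dots,(N-1)\pi/N$. As polynomials in $g$, the $\Omega_q^2$ have roots $\cos q-\theta\pm i\sqrt{1-\theta^2}\sin q$, which are all distinct. The sign of each $\Omega_q$ can therefore be changed separately by an automorphism over $F(g)$. So $\psi$ has at least $N/2$ conjugates, and its degree over $F(g)$ is unbounded.

However, in a finitely generated field extension the algebraic elements form an extension of finite degree [23]. This contradiction proves the result.

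## 4. Conclusion

We have shown that the non-local interactions of the auxiliary process do not prevent a local realisation of a biased ensemble. For every finite-range spin-flip model with positive rates, the ensemble is the exact motion of one layer of a Markov process in one more dimension. That process has finitely many states per site, and its rates remain exponentially local at dynamical phase transitions. For the Glauber–Ising chain, a one-way coupling to two hidden neighbours is enough.

The results have limitations. The label set in Result 3 is large, so that construction establishes existence but is not an efficient algorithm. The locality bounds are uniform in $N$, but we have not shown this for the relaxation bounds of Result 2, and we do not expect it at a critical point. We also assumed that every spin can always flip, which excludes kinetic constraints and conservation laws. An extension to those cases would give a local mechanism for the inactive phases of glassy models, and for exclusion processes conditioned on their current.
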